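\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\newcommand{\Lie}{\pounds}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\bS}{\boldsymbol{\Psi}}
\newcommand{\cU}{{\cal U}}

\title{Massive higher spin supermultiplets\\
with arbitrary $(p,q)$ supersymmetry\\
in three dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct gauge invariant Lagrangians for massive higher spin supermultiplets in three dimensional anti de Sitter ($AdS$) space with any $(p,q)$ supersymmetry, and in Minkowski space with any ${\cal N}$ and any central charges. The supertransformations are assembled from four operators which shift the helicity by $1/2$ and obey an oscillator algebra. For every unitary supermultiplet with helicities $s\ge3/2$, long or short, we obtain a ghost free first order frame-like Lagrangian, invariant without any use of the field equations. For every long supermultiplet with helicities $s\ge1$ we also obtain a local off-shell formulation with a finite number of fields. No auxiliary fields are needed in Minkowski space, nor in $AdS$ if the lowest state is an $R$-symmetry singlet.
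\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}
\tableofcontents\pagebreak

\section{Introduction}

Supersymmetry in three dimensional (3D) anti de Sitter space comes in many forms. The two factors of the isometry group can be extended independently, which gives the supergroups $OSp(p|2)\times OSp(q|2)$ \cite{AT} and several others \cite{GST}. Their unitary representations have been studied for a long time and appear in string and supergravity compactifications \cite{GST,DKSS}. Massive higher spin particles are also simple in 3D, since each has one polarization and a first order wave equation \cite{TV}. Nevertheless, Lagrangians for the supermultiplets containing them are known only for small $p+q$.

One line of work starts from the frame-like gauge invariant description of massive fields \cite{BSZ12,BSZ14,Zin16}. Buchbinder, Snegirev and Zinoviev used it to construct on-shell supermultiplets in Minkowski space \cite{BSZ15} and $(1,0)$ supermultiplets in $AdS$ \cite{BSZ17}; see their review \cite{BSZ}, which is our starting point. There the Lagrangians are invariant up to the equations of the lower spin auxiliary fields. For minimal supersymmetry in flat space this restriction was removed in \cite{Zin23}.

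A second line uses superfields and higher spin Cotton tensors. Off-shell massive models were found for ${\cal N}=1,2$ in Minkowski space \cite{KO,KT} and for $(1,0)$, $(1,1)$ and $(2,0)$ supersymmetry in $AdS$ \cite{KP18,KP21,HKO,HK}. Higher derivative off-shell actions for ${\cal N}$-extended Poincar\'e supersymmetry without central charges were proposed in \cite{BHHK}. Recently, flat ${\cal N}=2$ off-shell models with a central charge and at most two derivatives were derived by dimensional reduction \cite{BFK}. That paper lists a regular procedure for gauge invariant off-shell formulations as an open problem. To our knowledge no Lagrangian, on-shell or off-shell, has been given for massive supermultiplets of arbitrary spin in $AdS_3$ with $p+q>2$.

In this paper we treat all $(p,q)$ at once. Let $\cU$ be an irreducible massive unitary supermultiplet with arbitrary $R$-charges or, in flat space, arbitrary central charges. Our results are the following.
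\begin{enumerate}
\item If all helicities of $\cU$ are at least $3/2$, then $\cU$ has a ghost free first order Lagrangian, (\ref{Ltot}), invariant under the supertransformations (\ref{susy}). The algebra closes on-shell. Both long and short supermultiplets are covered.
\item If all helicities are at least 1, then $\cU$ is also described by the action (\ref{S1}), with one gauge potential for each particle. Its algebra closes off-shell in Minkowski space, and in $AdS$ whenever the lowest state is an $R$-singlet.
\item Every long $AdS$ supermultiplet with helicities at least 1 has a local off-shell action, (\ref{S2}), with a finite number of fields.
\end{enumerate}
Negative helicities are obtained by a reflection, which exchanges $p$ and $q$.

The construction adapts several known ideas. Shifting the spin with a Killing spinor goes back to Penrose \cite{PR} and is related to weight shifting operators \cite{CH}. The matrices $\Gamma$ of section 4 form a step algebra in the sense of Mickelsson \cite{Mick}. In section 5 we use a field theory version of the splitting of typical modules off induced ones \cite{Gor}, and we turn a superprojector into a local action in the spirit of \cite{OS}.

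Section 2 describes the free fields. Section 3 introduces the elementary supertransformations and derives their algebra. The first order models are constructed in section 4 and the off-shell ones in section 5.

\noindent{\bf Notations and conventions.} A symmetric multispinor with $2k$ indices (Lorentz spin $k$) is written as a polynomial of degree $2k$ in a commuting spinor $y^\alpha$. For commuting spinors we put
$$
(\zeta\eta)=\zeta^\alpha\eta_\alpha,\qquad \zeta_+=\zeta_\alpha y^\alpha,\qquad \zeta_-=\zeta^\alpha\frac{\partial}{\partial y^\alpha}.
$$
Vectors are symmetric bispinors. For $v=\zeta\circ\eta$, that is $v^{\alpha\beta}=\frac12(\zeta^\alpha\eta^\beta+\eta^\alpha\zeta^\beta)$, we define
$$
v_\pm=\zeta_\pm\eta_\pm,\qquad v_0=\tfrac12(\zeta_+\eta_-+\eta_+\zeta_-),\qquad
v\chi=\tfrac12[(\eta\chi)\zeta+(\zeta\chi)\eta],
$$
and extend by linearity. The Schouten identity $(\zeta\eta)\chi+(\eta\chi)\zeta+(\chi\zeta)\eta=0$ gives, on spin $k$,
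\begin{equation}\label{basic}
\zeta_+\eta_-=v_0-k(\zeta\eta),\qquad \zeta_-\eta_+=v_0+(k+1)(\zeta\eta),\qquad [v_0,\chi_\pm]=(v\chi)_\pm .
\end{equation}
The contraction $(\phi,\psi)$ of two multispinors is fixed by $(1,1)=1$ and
\begin{equation}\label{pair}
(\zeta_+\phi,\psi)=(\phi,\zeta_-\psi),\quad (\zeta_-\phi,\psi)=-(\phi,\zeta_+\psi),\quad (\phi,\psi)=(-1)^{2k}(\psi,\phi).
\end{equation}

The background frame $e$ and the Lorentz covariant derivative obey $De=0$ and $D^2=-\frac{\lambda^2}{4}e_0e_0$, with $\lambda=0$ in flat space. Wedge signs are omitted. It is enough to check an identity linear in a vector on null vectors $\kappa\circ\kappa$. In this way (\ref{basic}) gives, on spin $k$,
\begin{gather}
e_\pm e_\pm=0,\qquad e_+e_-=-(2k-1)e_0e_0,\qquad e_-e_+=(2k+3)e_0e_0,\nonumber\\
(k+1)e_0e_-=-(k-1)e_-e_0,\qquad k\,e_0e_+=-(k+2)e_+e_0 .\label{ee}
\end{gather}
We write $D=e^{\alpha\beta}D_{\alpha\beta}$ and $D_v=v^{\alpha\beta}D_{\alpha\beta}$. Substituting $D_{\alpha\beta}$ for $v_{\alpha\beta}$ gives the gradient $D_+$, the curl $D_0$ and the divergence $D_-$. The curl is a Casimir operator. On spin $s$ we put $\hat M=D_0/s$.

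Killing spinors of type $\sigma=\pm1$ obey
\begin{equation}\label{Kil}
D\zeta+\tfrac12\sigma\lambda\, e\zeta=0 .
\end{equation}
Two of them give a Killing vector $\xi=\zeta\circ\eta$. The Lie derivative which leaves $e$ invariant, and its action on a Killing spinor $\chi$ of type $\tau$, are
\begin{equation}\label{Lie}
\Lie_\xi=i_\xi D+Di_\xi-\tfrac12\sigma\lambda\,\xi_0,\qquad \Lie_\xi\chi=-\sigma\lambda\,\delta_{\sigma\tau}\,\xi\chi .
\end{equation}

\section{Free massive models}

In this section we recall two descriptions of a particle with helicity $s\ge1$ and mass parameter $M>\lambda(s-1)$, where $M^2=m^2+(s-1)^2\lambda^2$. Both reduce to the equations
\begin{equation}\label{onshell}
D_-C=0,\qquad \hat MC=MC
\end{equation}
for a zero-form $C$ of spin $s$. In $AdS$ the normalizable positive energy solutions form the unitary representation with helicity $s$ and lowest energy $1+M/\lambda$ \cite{DKSS,KP21}. Its lowest weights $h_\pm$ for the two $sl(2)$ algebras are given by
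\begin{equation}\label{mu}
\mu_\sigma\equiv2\lambda h_\sigma=M+\lambda+\sigma\lambda s .
\end{equation}

\subsection{Frame-like fields}

Let $s\ge3/2$, and let $V_{s,M}$ be the sum of the spins $k=s-1,s-2,\dots$ down to $0$ or $1/2$. On it we define $\nabla=D+P(e)$, where on spin $k$
\begin{equation}\label{P}
P(v)=-(s-1-k)\,v_++\frac{sM}{2k(k+1)}\,v_0-\frac{(s+k)(M^2-\lambda^2k^2)}{4k^2(4k^2-1)}\,v_- .
\end{equation}
Here and below a term is omitted when its operator vanishes identically, as $v_0$ does for $k=0$ and $v_-$ for $k\le1/2$. By (\ref{pair}), $P(v)$ is antisymmetric with respect to
\begin{equation}\label{nu}
\langle\phi,\psi\rangle=\sum_k\nu_k(\phi_k,\psi_k),\qquad
\nu_k=(-1)^{\lfloor k\rfloor+1}\frac{(s-1-k)!\,(s+k)!}{(2k)!\,(2k+1)!}\prod_{j=-k}^{k}(M+\lambda j).
\end{equation}

The field is a one-form $\Psi$ with values in $V_{s,M}$ and {\it without a spin 0 component}. Its lowest spin is thus $k_0=1$ for a boson, $\Psi=\Omega$, and $k_0=1/2$ for an anticommuting fermion, $\Psi=\Phi$. The Lagrangians are
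\begin{equation}\label{Lfree}
{\cal L}_b=\tfrac12\langle\Omega,\nabla\Omega\rangle,\qquad {\cal L}_f=\tfrac i2\langle\Phi,\nabla\Phi\rangle .
\end{equation}
Up to a rescaling of the components these are the one-helicity Lagrangians of \cite{BSZ12,BSZ14,Zin16} with the Stueckelberg zero-form $\phi$ gauged away. It can be restored in all formulas by $\Psi\to\Psi-(\nabla\phi)_{k>0}$.

We need $\nabla^2$ on the spins $k>0$. By (\ref{ee}) its terms which change $k$ cancel, except for the one taking $k=1$ to $k=0$. The diagonal term is $e_0e_0$ times
$$
\frac{g(k+1)-g(k)}{2k+1}+\frac{s^2M^2}{4k^2(k+1)^2}-\frac{\lambda^2}{4}=0,\qquad
g(k)=\frac{(s^2-k^2)(M^2-\lambda^2k^2)}{4k^2},
$$
except that for $k=1/2$ the term with $g(k)$ is absent. So $\nabla^2$ vanishes on $k>k_0$, while
\begin{align}
\nabla^2\rho_{1/2}&=\tfrac12(s^2-\tfrac14)(M^2-\tfrac14\lambda^2)\,e_0e_0\,\rho_{1/2},\nonumber\\
\nabla^2\rho_1&=-\tfrac1{48}s(s+1)M(M^2-\lambda^2)\,e_-e_0\,\rho_1 .\label{curv}
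\end{align}
Hence (\ref{Lfree}) is invariant under $\delta\Psi=\nabla\rho$, where the zero-form $\rho$ has spins $k>k_0$.

{\bf Field equations.} We show that (\ref{Lfree}) leads to (\ref{onshell}); in flat space this was done in \cite{Zin22}. A one-form of spin $k$ decomposes uniquely as $e_-C'+e_0C''+e_+C'''$, with zero-forms of spins $k+1$, $k$, $k-1$.

For a fermion the equation is $\nabla\Phi=0$. Then (\ref{curv}) gives $e_0e_0\Phi_{1/2}=0$, that is $C''=0$. For a boson the equation says that $\nabla\Omega$ has only a spin 0 part, which is proportional to $e_-\Omega_1$. The spin 1 part of $\nabla^2\Omega$ vanishes identically, so $e_+(\nabla\Omega)_0=0$, and again $\nabla\Omega=0$. Now $e_-\Omega_1=0$ removes $C''$ from $\Omega_1$, and $e_-e_0\Omega_1=0$, which follows from (\ref{curv}), removes $C'''$. In both cases $\Psi_{k_0}=e_-C'$.

Suppose that $\Psi_j=0$ for $j<k$ and $\Psi_k=e_-C'$, with $k<s-1$. The gauge parameter of spin $k+1$ removes $\Psi_k$. The spin $k$ equation becomes $e_-\Psi_{k+1}=0$, so $\Psi_{k+1}$ has the same form. By induction the gauge is fixed completely and only $\Psi_{s-1}=e_-C$ is left. By (\ref{ee}) the last equation reads
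$$
e_-\Big(DC+\frac{M}{2(s+1)}\,e_0C\Big)=0 .
$$
In the decomposition of $DC$ one has $C''=-\hat MC/(2s+2)$ and $C'''\propto D_-C$, so this is (\ref{onshell}).

\subsection{Conformal gauge potentials}

The second description uses a zero-form $\varphi$ of spin $s\ge1$ with $\delta\varphi=D_+\Lambda$, and its Cotton tensor $W\varphi$. Here $W$ is an invariant differential operator of order $2s-1$, given explicitly for $AdS_3$ in \cite{KP21}. We use the following facts from \cite{KP21} (for the last one see also \cite{HHL,HLLMP}).
\begin{itemize}
\item $WD_+=0$, $D_-W=0$ and $\int(W\varphi,\varphi')=\int(\varphi,W\varphi')$.
\item On transverse fields, $D_-C=0$, and with a suitable normalization,
\begin{equation}\label{Cot}
WC=\frac1{(2s)!}\prod_{j=1-s}^{s-1}(\hat M+\lambda j)\,C .
\end{equation}
\item $W\varphi=0$ if and only if $\varphi$ is locally pure gauge.
\end{itemize}
We put
\begin{equation}\label{form}
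\lla\varphi,\varphi'\rra=(-1)^{\lfloor s\rfloor}\int d^3x\,\det e\;(\varphi,W\varphi').
\end{equation}
The action $\lla\varphi,(\hat M-M)\varphi\rra$ is the new topologically massive model \cite{BKRTY,KP18}. Its equation is (\ref{onshell}) for $C=W\varphi$. On the solutions of (\ref{onshell}) the operator (\ref{Cot}) is a positive number, so they correspond one-to-one to the solutions $\varphi$ modulo gauge transformations.

We will need one more property. For a linear differential operator $O$ and a non-zero polynomial $f$,
\begin{equation}\label{symbol}
OD_+=0,\quad Of(\hat M)W=0\qquad\Longrightarrow\qquad O=0 .
\end{equation}
Indeed, for a timelike momentum the image of the leading symbol of $D_+$ consists of all spin projections except $\pm s$, and that of $f(\hat M)W$ consists of the projections $\pm s$. So the leading symbol of $O$ vanishes.

\section{Elementary supertransformations}

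In this section we construct operators, linear in a Killing spinor $\zeta$ of type $\sigma$, which shift the labels of a field:
$$
A^\sigma(\zeta):\ (s,M)\to(s+\tfrac12,M+\tfrac12\sigma\lambda),\qquad
B^\sigma(\zeta):\ (s,M)\to(s-\tfrac12,M-\tfrac12\sigma\lambda).
$$
We realize them on one-forms, on transverse fields and on gauge potentials. In each case we show that
\begin{gather}
[A^\sigma(\zeta),A^\tau(\eta)]=[B^\sigma(\zeta),B^\tau(\eta)]=0,\qquad
[B^\sigma(\zeta),A^\tau(\eta)]=\sigma\lambda\,\delta_{\sigma\tau}(\zeta\eta),\nonumber\\
B^\sigma(\zeta)A^\sigma(\eta)=L^\sigma(\zeta\circ\eta)+\tfrac12(\zeta\eta)[M+\sigma\lambda(s+1)],\label{osc}
\end{gather}
where $L^\sigma$ represents the isometries of type $\sigma$. It is useful to rename them:
$$
U^+=A^+,\quad \bar U^+=B^+,\qquad U^-=B^-,\quad \bar U^-=A^- .
$$
By (\ref{mu}), $U^\sigma$ raises $h_\sigma$ by $1/2$, $\bar U^\sigma$ lowers it, and neither changes $h_{-\sigma}$. Relations (\ref{osc}) give
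\begin{align}
\bar U^\sigma(\zeta)U^\sigma(\eta)&=L^\sigma(\zeta\circ\eta)+\tfrac12\sigma\mu_\sigma(\zeta\eta),\nonumber\\
U^\sigma(\zeta)\bar U^\sigma(\eta)&=L^\sigma(\zeta\circ\eta)-\tfrac12\sigma(\mu_\sigma-2\lambda)(\zeta\eta).\label{UU}
\end{align}

\subsection{One-forms}

On the spin $k$ component of $V_{s,M}$ we put
\begin{align}
A^\sigma(\zeta)&=\zeta_+-\frac{M-\sigma\lambda k}{2k(2k+1)}\,\zeta_-,\nonumber\\
B^\sigma(\zeta)&=-(s-1-k)\,\zeta_++\frac{(s+k)(M+\sigma\lambda k)}{2k(2k+1)}\,\zeta_-,\label{AB}\\
L^\sigma(v)&=P(v)+\tfrac12\sigma\lambda\,v_0 .\nonumber
\end{align}
By (\ref{basic}), on spin $k>0$ a product of two of the operators $A$, $B$, with arguments $\zeta$ (left) and $\eta$ (right), equals
$$
c_{++}v_++\frac{c_{--}\,v_-}{4k^2(4k^2-1)}
+\frac{1}{2(2k+1)}\Big[\Big(\frac{c_{-+}}{k+1}+\frac{c_{+-}}{k}\Big)v_0+(c_{-+}-c_{+-})(\zeta\eta)\Big].
$$
Here $v=\zeta\circ\eta$, and each $c$ is a product of two numerators in (\ref{AB}), the left one taken at the shifted $s$, $M$, $k$. With $m_j=M+\sigma\lambda j$, $t=s-1-k$ and $r=s+k$ they are
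$$
\begin{array}{l|cccc}
 & c_{++} & c_{--} & c_{-+} & c_{+-}\\ \hline
A^\sigma A^\sigma & 1 & m_{1-k}m_{-k} & -m_{-k} & -m_{-k}\\
A^{-\sigma}A^\sigma & 1 & m_km_{-k} & -m_{k+1} & -m_{-k}\\
B^\sigma B^\sigma & t(t-1) & r(r-1)m_km_{k-1} & -rt\,m_k & -rt\,m_k\\
B^{-\sigma}B^\sigma & t(t-1) & r(r-1)m_km_{-k} & -rt\,m_{-k-1} & -rt\,m_k\\
B^{-\sigma}A^\sigma & -t & -r\,m_{1-k}m_{-k} & (r+1)m_{-k} & (t+1)m_{-k}\\
A^\sigma B^{-\sigma} & -t & -r\,m_{1-k}m_{-k} & t\,m_{-k} & r\,m_{-k}\\
B^\sigma A^\sigma & -t & -r\,m_km_{-k} & (r+1)m_{k+1} & (t+1)m_{-k}\\
A^\sigma B^\sigma & -t & -r\,m_km_{-k} & t\,m_{-k-1} & r\,m_k
\end{array}
$$
Two operators commute if reversing their order preserves the coefficients of $v_\pm$ and $v_0$ and flips that of $(\zeta\eta)$. This is so in the first six rows. The last two rows give $L^\sigma(v)\pm\frac12(\zeta\eta)[M+\sigma\lambda(s\pm1)]$. Thus (\ref{osc}) holds on all spins $k>0$, provided spin 0 is kept in the intermediate states. We will not use it on spin 0, where it fails.

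{\bf Commutation with $\nabla$.} Let $X$ be $A^\sigma$ or $B^\sigma$. We have $L^\sigma(\kappa\circ\kappa)=A^\sigma(\kappa)B^\sigma(\kappa)$. On spin $k\ge1$ its commutator with $X$ involves (\ref{osc}) only on spins $\ge1/2$, so $[L^\sigma(v),X(\zeta)]=\sigma\lambda X(v\zeta)$. Subtracting the $v_0$ term we get $[P(v),X(\zeta)]=\frac12\sigma\lambda X(v\zeta)$. By (\ref{Kil}),
\begin{equation}\label{inter}
\nabla X(\zeta)=X(\zeta)\nabla\qquad\mbox{on spins } k\ge1 .
\end{equation}

{\bf Transposition.} Let $\nu'$ denote the weights (\ref{nu}) for $(s+\frac12,M+\frac12\sigma\lambda)$. Then
$$
\frac{\nu'_{k+1/2}}{\nu_k}=(-1)^{2s}\frac{(r+1)\,m_{k+1}}{(2k+1)(2k+2)},\qquad
\frac{\nu'_{k-1/2}}{\nu_k}=-(-1)^{2s}\frac{2k(2k+1)(t+1)}{m_{-k}} .
$$
Together with (\ref{pair}) this gives, for $\phi\in V_{s,M}$ and for all spins including 0,
\begin{equation}\label{adj}
\langle A^\sigma\phi,\psi\rangle=(-1)^{2s}\langle\phi,B^\sigma\psi\rangle,\qquad
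\langle B^\sigma\phi,\psi\rangle=(-1)^{2s}\langle\phi,A^\sigma\psi\rangle .
\end{equation}

\subsection{Transverse fields}

Now let $C$ be any transverse field of spin $s\ge1$, with no mass shell condition. We put
\begin{equation}\label{ABtr}
A^\sigma(\zeta)=\frac1{2s+1}\Big[\zeta_+(\hat M+\sigma\lambda s)-\frac1{2s}D_+\zeta_-\Big],\qquad
B^\sigma(\zeta)=\zeta_-,\qquad L^\sigma(\xi)=-\Lie_\xi .
\end{equation}
We claim that (\ref{osc}) holds with $M$ replaced by the operator $\hat M$.

For any vector $w$ and $v=\zeta\circ\eta$, eq.~(\ref{basic}) gives on spin $s$
\begin{align*}
2s\,w_0\zeta_-&=(2s-1)\,\zeta_-w_0+\zeta_+w_-,\\
\eta_-(2\zeta_+w_0-w_+\zeta_-)&=(2s+1)\big[(\eta\zeta)w_0-2s\,v^{\alpha\beta}w_{\alpha\beta}\big]+v_+w_- .
\end{align*}
The derivative $D'_v=D_v+\frac12\sigma\lambda v_0$ commutes with $\zeta_\pm$, so we may substitute it for $w$. Using $D'_\pm=D_\pm$ and $D'_0=D_0-\sigma\lambda s(s+1)$, we find that $\zeta_-C$ is transverse and
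\begin{align}
\hat M\zeta_-C&=\zeta_-(\hat M-\tfrac12\sigma\lambda)C,\label{shift}\\
\chi_-A^\sigma(\zeta)C&=\big\{-\Lie_{\zeta\circ\chi}+\tfrac12(\chi\zeta)[\hat M+\sigma\lambda(s+1)]\big\}C\label{key}
\end{align}
for every Killing spinor $\chi$ of type $\sigma$. Eq.~(\ref{key}) is the second line of (\ref{osc}).

A field of non-zero spin annihilated by all $\chi_-$ vanishes. The operator on the right of (\ref{key}) preserves transversality and commutes with $\hat M$. Hence $A^\sigma C$ is transverse and $\hat MA^\sigma=A^\sigma(\hat M+\frac12\sigma\lambda)$. Next we commute (\ref{key}) with $B^\tau(\eta)$ and $A^\tau(\eta)$. These shifts of $\hat M$, eq.~(\ref{Lie}) and the Schouten identity give
$$
[\chi_-A^\sigma(\zeta),B^\tau(\eta)]=\sigma\lambda\delta_{\sigma\tau}(\zeta\eta)\chi_-,\qquad
[\chi_-A^\sigma(\zeta),A^\tau(\eta)]=\sigma\lambda\delta_{\sigma\tau}(\chi\eta)A^\sigma(\zeta).
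$$
The first equation is the commutator $[B,A]$ of (\ref{osc}) multiplied by $\chi_-$. With it, the second reduces to $\chi_-[A^\sigma(\zeta),A^\tau(\eta)]=0$. Since $[B,B]=0$ is obvious, the claim follows.

{\bf Lowest energy modes.} Let $\kappa$ and $\tilde\kappa$ be the complex Killing spinors of type $\sigma$ which lower and raise the energy, with $\sigma\lambda(\kappa\tilde\kappa)=1$. The standard $sl(2)$ generators are
$$
\ell_1=L^\sigma(\kappa\circ\kappa),\qquad \ell_0=L^\sigma(\kappa\circ\tilde\kappa),\qquad \ell_{-1}=L^\sigma(\tilde\kappa\circ\tilde\kappa).
$$
By (\ref{UU}) their Casimir operator equals $h_\sigma(h_\sigma-1)$ on the solutions of (\ref{onshell}). The lowest energy solution obeys
\begin{equation}\label{lowest}
U^\sigma(\kappa)\,C=0 .
\end{equation}
Indeed, the left side is annihilated by $\ell_1$ and has weight $h_\sigma-\frac12$, but its Casimir is that of the weight $h_\sigma+\frac12$. So it vanishes for $h_\sigma\ne\frac12$, and for $h_\sigma=\frac12$ by continuity.

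\subsection{Gauge potentials}

On the potentials of spin $s$ we use the transposes of (\ref{ABtr}):
\begin{equation}\label{ABpot}
A^\sigma(\zeta)=\zeta_+,\qquad
B^\sigma(\zeta)=\frac1{2s}\Big[\big(\hat M+\sigma\lambda(s-\tfrac12)\big)\zeta_--\frac{1}{2s-1}\zeta_+D_-\Big].
\end{equation}
The Cotton operator takes (\ref{ABpot}) into (\ref{ABtr}). To see this, put $O=W\zeta_+-A^\sigma W$ with $A^\sigma$ from (\ref{ABtr}). Since $\zeta_+$ commutes with $D_+$, we have $OD_+=0$. For transverse $C$, eq.~(\ref{Cot}) and the shift of $\hat M$ give
$$
W\zeta_+(\hat M+\sigma\lambda s)C=(2s+1)\,WA^\sigma C=A^\sigma W(\hat M+\sigma\lambda s)C .
$$
So $O(\hat M+\sigma\lambda s)W=0$, and $O=0$ by (\ref{symbol}). The statement for $B^\sigma$ follows by transposition.

Thus the operators (\ref{ABpot}) act on the potentials modulo gauge transformations. There they obey (\ref{osc}) with $M\to\hat M$ and $L^\sigma=-\Lie$, and they obey (\ref{adj}) for the form (\ref{form}).

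\section{Lagrangian construction of $(p,q)$ supermultiplets}

In this section we combine the frame-like fields into an arbitrary massive supermultiplet. The dependence on the supermultiplet is contained in a set of constant matrices, which we describe first.

\subsection{Structure of the supermultiplets}

Each of the two mutually (anti)commuting factors of the superalgebra has the relations
\begin{equation}\label{osp}
\{G^I_a,G^J_b\}=2\delta^{IJ}\ell_{a+b}+(a-b)T^{IJ},\qquad [\ell_m,G^I_a]=(\tfrac m2-a)G^I_{m+a},
\end{equation}
where $a,b=\pm\frac12$ and $T^{IJ}$ generate the $R$-symmetry. The index $I$ takes $n_+=p$ values for $\sigma=+1$ and $n_-=q$ values for $\sigma=-1$, and ${\cal N}=p+q$.

Let $\cU$ be an irreducible unitary representation with positive lowest weights $h_\pm$. If its generators cannot be made real, we add the antiparticles, that is the conjugate representation. Let $H$ be the finite dimensional real Euclidean space of states annihilated by both operators $\ell_1$. A basis vector of $H$ with weights $h_\pm$ labels one particle, whose $(s,M)$ are given by (\ref{mu}).

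For $u\in H$ with $h=h_\sigma$ we define matrices $\Gamma^I$ and $\bar\Gamma^I=(\Gamma^I)^T$ on $H$ by
\begin{equation}\label{Gdef}
G^I_{1/2}u=\sqrt{2h-1}\;\bar\Gamma^Iu,\qquad
G^I_{-1/2}u=\sqrt{2h}\;\Gamma^Iu+\frac{\ell_{-1}\bar\Gamma^Iu}{\sqrt{2h-1}} .
\end{equation}
The last term is fixed by applying $\ell_1$, and it is absent if $G^I_{1/2}u=0$. Now insert (\ref{Gdef}) into (\ref{osp}) and project on $H$. We find that matrices of different types anticommute, while within one type
\begin{gather}
\{\Gamma^I,\Gamma^J\}=\{\bar\Gamma^I,\bar\Gamma^J\}=0,\nonumber\\
\mu\,\bar\Gamma^I\Gamma^J+(\mu-\lambda)\,\Gamma^J\bar\Gamma^I+\lambda\,\Gamma^I\bar\Gamma^J=\mu\,\delta^{IJ}+Z^{IJ},\label{Gamma}
\end{gather}
with $\mu=\mu_\sigma$ and $Z^{IJ}=\lambda T^{IJ}$.

In flat space we use only $\sigma=+1$. There $H$ is the space of states at rest, and $\Gamma^I$, $\bar\Gamma^I$ are the helicity raising and lowering supercharges. They obey (\ref{Gamma}) with $\lambda=0$ and $\mu=M$, where $Z^{IJ}$ are the central charges.

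{\bf Singlet supermultiplets.} If the lowest state is an $R$-singlet, $H$ is the exterior algebra with generators $\psi^I$, and
\begin{equation}\label{singlet}
\Gamma^I=\psi^I,\qquad \bar\Gamma^I=\partial_I\equiv\partial/\partial\psi^I,\qquad T^{IJ}=\psi^I\partial_J-\psi^J\partial_I .
\end{equation}
There are $\binom pa\binom qb$ particles with $s=s_0+\frac12(a-b)$ and $M=M_0+\frac12\lambda(a+b)$.

{\bf Charged $(2,0)$ supermultiplets.} For lowest weight $h$ and charge $j$, a solution of (\ref{Gamma}) in the complex basis is $\Gamma^\pm=\sqrt{1\pm j/2h}\;\psi^\pm$. It has four particles, and two in the short case $2h=|j|$.

\subsection{Lagrangian and supertransformations}

Assume that all helicities are at least $3/2$. We take one field of subsection 2.1 for each vector of an orthonormal weight basis of $H$, and collect the bosons into $\Omega$ and the fermions into $\Phi$. The Lagrangian is the sum of the free ones:
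\begin{equation}\label{Ltot}
{\cal L}=\tfrac12\langle\Omega,\nabla\Omega\rangle+\tfrac i2\langle\Phi,\nabla\Phi\rangle .
\end{equation}
For an index $I$ and a Killing spinor $\zeta$ of type $\sigma$ we define
\begin{equation}\label{Q}
Q^I(\zeta)=U^\sigma(\zeta)\,\Gamma^I+\bar U^\sigma(\zeta)\,\bar\Gamma^I .
\end{equation}
Let $Q=Q^I(\zeta)$ and let $\epsilon$ be a real anticommuting constant. The supertransformations are
\begin{equation}\label{susy}
\delta\Phi=\epsilon\,Q\Omega,\qquad \delta\Omega=-i\epsilon\,(Q\Phi-\nabla\chi).
\end{equation}
The spin 1 zero-form $\chi$ removes the spin 0 component from $\delta\Omega$. By (\ref{P}) it is the unique solution of the algebraic equation
\begin{equation}
-\tfrac1{12}(s+1)(M^2-\lambda^2)\,e_-\chi=(Q\Phi)_0 .
\end{equation}

Let us check the invariance, writing $\simeq$ for equality up to a total derivative. By (\ref{adj}) and $\bar\Gamma=\Gamma^T$, we have $\langle Q\phi,\psi\rangle=\langle\phi,Q\psi\rangle$ for any $\phi$ of integer spin. Since $\Omega$ has spins $k\ge1$, we can also use (\ref{inter}). Therefore
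\begin{align*}
\delta{\cal L}_f&\simeq i\epsilon\langle Q\Omega,\nabla\Phi\rangle\simeq i\epsilon\langle Q\nabla\Omega,\Phi\rangle=i\epsilon\langle\nabla\Omega,Q\Phi\rangle,\\
\delta{\cal L}_b&\simeq-i\epsilon\langle\nabla\Omega,Q\Phi\rangle-i\epsilon\langle\nabla^2\Omega,\chi\rangle .
\end{align*}
The last term is zero, because by (\ref{curv}) $\nabla^2\Omega$ has spin 0 while $\chi$ has spin 1. Thus $\delta{\cal L}\simeq0$, and no field equation has been used.

For $(1,0)$ supersymmetry $H$ is two dimensional. We then get the supermultiplets $(s,s\pm\frac12)$ of \cite{BSZ17,BSZ}, with their mass relation $M_1=M\pm\lambda/2$ and without the inert boson of opposite helicity.

\subsection{Realization of the superalgebra}

The operators $Q$ of different types anticommute, because the $U$'s commute and the $\Gamma$'s anticommute. Within one type the terms $UU$ and $\bar U\bar U$ drop out for the same reason. On spins $k>0$, eq.~(\ref{UU}) then gives
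\begin{align}
\{Q^I(\zeta),Q^J(\eta)\}={}&L^\sigma(\zeta\circ\eta)\big(\{\bar\Gamma^I,\Gamma^J\}+\{\bar\Gamma^J,\Gamma^I\}\big)\nonumber\\
&+\tfrac12\sigma(\zeta\eta)\big[\mu\,\bar\Gamma^I\Gamma^J-(\mu-2\lambda)\Gamma^I\bar\Gamma^J-(I\leftrightarrow J)\big].\label{QQ0}
\end{align}
The two brackets are fixed by the symmetric and antisymmetric parts of (\ref{Gamma}), so that
\begin{equation}\label{QQ}
\{Q^I(\zeta),Q^J(\eta)\}=2\delta^{IJ}L^\sigma(\zeta\circ\eta)+\sigma(\zeta\eta)Z^{IJ}.
\end{equation}
With $G^I_{1/2}=Q^I(\kappa)$ and $G^I_{-1/2}=Q^I(\tilde\kappa)$ this is (\ref{osp}).

By (\ref{inter}) we have $Q\nabla\chi=\nabla Q\chi$. Hence for both bosons and fermions
$$
[\delta_1,\delta_2]\Psi=i\epsilon_1\epsilon_2\big(\{Q_1,Q_2\}\Psi+\nabla\rho\big),
$$
where $\rho$ has no spin 0 part. For $\xi=\zeta\circ\eta$, eqs.~(\ref{Lie}) and (\ref{AB}) give $L^\sigma(\xi)=-\Lie_\xi+i_\xi\nabla+\nabla i_\xi$. So on the solutions of $\nabla\Psi=0$
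\begin{equation}
[\delta_1,\delta_2]\Psi=i\epsilon_1\epsilon_2\big(-2\delta^{IJ}\Lie_\xi\Psi+\sigma(\zeta\eta)Z^{IJ}\Psi+\nabla\rho'\big).
\end{equation}
All terms except the last are solutions, so $\nabla^2\rho'=0$. By (\ref{curv}), $\rho'$ then has only spins $k>k_0$, and $\nabla\rho'$ is a gauge transformation. Thus the algebra closes on-shell. The positive energy solutions have the same weights and charges as $\cU$, and therefore form this representation.

{\bf Absence of ghosts.} In the gauge $\Psi=e_-C$ the conserved scalar product on a spacelike surface is
$$
\int\langle\bar\Psi,\Psi\rangle=-(2s-1)\,\nu_{s-1}\int(\bar C,e_0e_0C).
$$
On the surface, $e_0e_0$ is proportional to $n_0$ times the area form, where $n$ is the unit normal. Each particle carries a unitary irreducible representation, so it is enough to find the sign on its lowest mode. Eq.~(\ref{lowest}) with $\sigma=-1$ gives $C=f\,(\kappa_+)^{2s}$ with a scalar $f$; in flat space the modes at rest have the same form. The integrand is then a common constant times a positive multiple of
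$$
(-1)^{\lfloor s\rfloor}(\bar\kappa\kappa)^{2s-1}(\bar\kappa\; n\kappa)\,|f|^2 .
$$
Since $(\bar\kappa\kappa)$ is imaginary, its phase does not change under $s\to s+1$. So all bosons have the same sign, and so do all fermions. The first sign is made physical by the overall sign of ${\cal L}$. The second is made physical by the sign of $i$ in (\ref{Ltot}) and (\ref{susy}), which was not used above.

This proves the first result. We never used that the $T^{IJ}$ generate $so(p)\oplus so(q)$. The result therefore holds also for the other $AdS_3$ superalgebras of the form (\ref{osp}) with compact $R$-symmetry \cite{GST}.

\section{Off-shell supermultiplets}

In this section we use the gauge potentials, for which (\ref{osc}) holds off-shell. All helicities are assumed to be at least 1. Equalities between potentials, and between operators on them, are understood modulo $\delta\varphi=D_+\Lambda$.

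\subsection{Models without auxiliary fields}

Take one potential for each basis vector of $H$, and define $Q$ by (\ref{Q}) and (\ref{ABpot}). The operator
$$
X=\hat M-M
$$
commutes with $U^\sigma$ and $\bar U^\sigma$, because they shift $\hat M$ and the label $M$ by the same amount. By (\ref{adj}) the action
\begin{equation}\label{S1}
S=\tfrac12\lla\varphi_b,X\varphi_b\rra+\tfrac i2\lla\varphi_f,X\varphi_f\rra
\end{equation}
is invariant under
$$
\delta\varphi_f=\epsilon\,Q\varphi_b,\qquad \delta\varphi_b=-i\epsilon\,Q\varphi_f .
$$
By subsection 2.2 it describes $\cU$. Eq.~(\ref{QQ0}) now holds for arbitrary fields, with $\mu$ replaced by $\mu+X$:
\begin{align}
\{Q^I(\zeta),Q^J(\eta)\}={}&-2\delta^{IJ}\Lie_{\zeta\circ\eta}+\sigma(\zeta\eta)Z^{IJ}\nonumber\\
&+\tfrac12\sigma(\zeta\eta)\,X\big(\{\bar\Gamma^I,\Gamma^J\}-\{\bar\Gamma^J,\Gamma^I\}\big).\label{QQoff}
\end{align}

For the singlet supermultiplets (\ref{singlet}) the second line vanishes, and the $(p,q)$ superalgebra closes off-shell. In flat space the second line equals $(\zeta\eta)XZ^{IJ}/M$ by (\ref{Gamma}). The algebra then closes off-shell for every $\cU$, including the BPS ones, with the central charges realized as $Z^{IJ}\hat M/M$. These operators are symmetries of (\ref{S1}) and commute with all the generators. This proves the second result.

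\subsection{General long supermultiplets in $AdS$}

For other $R$-charges the second line of (\ref{QQoff}) does not vanish, and we add auxiliary fields. Let $\cU$ be long, that is freely generated from its lowest space $H_0$ by the operators $G_{-1/2}$ and $\ell_{-1}$. We first close the algebra at the price of denominators in $X$, and then remove the denominators.

{\bf A family of supermultiplets.} Let $\cU(x)$ be the freely generated representation with the same $H_0$ and with both lowest weights increased by $x/2\lambda$. Its particles have labels $(s,M+x)$. For $x>0$ it is unitary, because it is generated by the lowest states in the product of $\cU$ with the singlet supermultiplet of weights $x/2\lambda$. The latter is unitary by (\ref{Gdef}) and (\ref{singlet}). Hence for all $x\ge0$ the only vectors of $H$ annihilated by every $\bar\Gamma^I$ are those of $H_0$.

We identify $H$ with the product of $H_0$ and the exterior algebra by putting $\Gamma^I=\psi^I$. In this basis $\bar\Gamma^I$ is no longer the transpose of $\Gamma^I$. Eq.~(\ref{Gamma}) with $\mu\to\mu+x$ determines $\bar\Gamma^I(x)$ recursively from $\bar\Gamma^IH_0=0$. The result is rational in $x$, with poles only at $x=-\mu<0$.

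Call a rational function {\it regular} if it has no poles on the half-line $x\ge0$. We allow regular functions of $X$ as coefficients of our operators. This is consistent, since $X$ commutes with all of them and, by (\ref{symbol}), a non-zero polynomial in $X$ can be cancelled from any operator identity. By (\ref{QQ0}) the operators
\begin{equation}\label{QX}
Q^I(\zeta)=U^\sigma(\zeta)\,\psi^I+\bar U^\sigma(\zeta)\,\bar\Gamma^I(X)
\end{equation}
obey the superalgebra (\ref{QQ}) identically.

{\bf Superfields.} Let $G$ be the supergroup and $G_0$ its bosonic subgroup. Consider the top potentials, those with index in $\psi^1\cdots\psi^{\cal N}H_0$. A superfield is a function $\bP(g)$ on $G$ with values in the top potentials, such that $\bP(g_0g)=g_0\bP(g)$ for $g_0\in G_0$. It is thus an unconstrained function of the space-time point and of the $2{\cal N}$ odd coordinates on $G_0\backslash G$.

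The superalgebra acts on superfields by right shifts. Each generator is a derivative in the odd coordinates plus a compensating isometry and $R$-rotation. So this action is local and closes off-shell. The invariant Berezin measure on $G_0\backslash G$ gives an invariant graded symmetric form
$$
[\bP,\bP']=\int_{G_0\backslash G}\lla\bP,\bP'\rra ,
$$
in which we include the power of $i$ required by reality. The operator $X$ acts on superfields pointwise, is symmetric, and commutes with the superalgebra.

{\bf The projector.} With $g$ acting through (\ref{QX}), the map
$$
(J\varphi)(g)=\mbox{top component of }g\varphi
$$
sends the fields $\varphi$ to superfields and commutes with the superalgebra. Let $J^\dagger$ be its transpose with respect to $[\ ,\ ]$ and the form (\ref{form}), the latter taken with the product metric on $H$. By (\ref{adj}), $F=J^\dagger J$ is a polynomial in $U^\sigma$, $\bar U^\sigma$ with regular coefficients, and it commutes with the isometries. An invariant polynomial depends only on the spinor contractions of $U^\sigma$ with $\bar U^\sigma$, which by (\ref{UU}) are linear in $X$. So $F=F(X)$ is a regular matrix on $H$ which preserves the weights.

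Let us show that $F(x)$ is invertible for $x\ge0$. First we compute it on $H_0$. We use the coordinates
$$
g=\exp(\theta_IG^I_{-1/2})\exp(\bar\theta_IG^I_{1/2}),
$$
and let $\varphi$ be a lowest energy solution of $X\varphi=x\varphi$ with index in $H_0$. By (\ref{lowest}), $G^I_{1/2}\varphi=0$. It takes ${\cal N}$ raising steps to reach the top component, so $J\varphi$ is proportional to the product of all $\theta_I$. In $J^\dagger$ we may then put $\theta=0$, and the ${\cal N}$ steps back to $H_0$ supply all $\bar\theta_I$. Up to a non-zero constant,
$$
F\varphi=\prod_\sigma\bar U^\sigma(\kappa)^{n_\sigma}U^\sigma(\tilde\kappa)^{n_\sigma}\varphi
=\prod_\sigma\prod_{j=0}^{n_\sigma-1}\Big(2h_\sigma+j+\frac x\lambda\Big)\varphi ,
$$
where $h_\sigma$ are the lowest weights of $\cU$. In the last step we used (\ref{lowest}) and the relation $\bar U(\kappa)U(\tilde\kappa)-\bar U(\tilde\kappa)U(\kappa)=(\mu+X)/\lambda$, which follows from (\ref{UU}). So $F(x)$ is invertible on $H_0$.

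Next, the invariance of the form $[J\varphi,J\varphi']$ under (\ref{QX}) gives $F\bar\Gamma^I=\pm(\Gamma^I)^TF$. The kernel of $F(x)$ is therefore preserved by all $\bar\Gamma^I(x)$. If it were non-zero, its vectors of lowest energy would be annihilated by all of them, and so would lie in $H_0$. We have just excluded this.

Thus $F^{-1}$ is regular, and $\Pi=JF^{-1}J^\dagger$ is a symmetric projector which commutes with the superalgebra. Let $\Delta(x)$ be a real common denominator of its coefficients, with no zeros on $x\ge0$ and with $\Delta(0)=1$. Then
\begin{equation}
K=\Delta(X)(1-\Pi),\qquad K^2=\Delta K,
\end{equation}
is a symmetric {\it differential} operator commuting with $X$ and with the superalgebra.

{\bf The action.} There are real polynomials $b(x)$ and $c(x)$ such that
\begin{equation}\label{bc}
b^2+x=c\,\Delta .
\end{equation}
Indeed, choose a branch of $\sqrt{-x}$ near each zero of $\Delta$, with conjugate branches at conjugate zeros. At the real zeros the branch is real, because these zeros are negative. Take for $b$ the Hermite interpolation polynomial of these branches. This is the step where the unitarity of the whole family $\cU(x)$, $x\ge0$, is needed.

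We introduce a second superfield $\bS$ of the same kind and put
\begin{equation}\label{S2}
S=[\bP,(X-cK)\bP]-2[\bP,bK\bS]-[\bS,\Delta K\bS],
\end{equation}
where $b$, $c$, $\Delta$ are evaluated at $X$. This action is local, has a finite number of component fields and is manifestly supersymmetric. Formally it equals $[\bP,X\Pi\bP]-[V,(1-\Pi)V]$ with $V=b\bP+\Delta\bS$, and (\ref{bc}) makes the poles of the two terms cancel. Besides the gradient transformations of both superfields, it has by (\ref{bc}) the gauge symmetry
\begin{equation}\label{gauge}
\delta\bP=K\Lambda,\qquad \delta\bS=-b\Lambda+(\Delta-K)\Lambda' .
\end{equation}

{\bf Field equations.} Put $\Theta=c\bP+b\bS$. By (\ref{bc}) we have identically
$$
X\bP=\Delta\Theta-bV,\qquad X\bS=cV-b\Theta .
$$
The equations following from (\ref{S2}) are
$$
X\bP=K\Theta,\qquad KV=0 .
$$
They imply $bV=(\Delta-K)\Theta$ and $\Delta V=(\Delta-K)V$. The polynomials $b$ and $\Delta$ are coprime, by (\ref{bc}) and $\Delta(0)\ne0$. Hence $V=(\Delta-K)V'$ for some local expression $V'$. With $\bP_0=(\Delta-K)\bP$ we obtain
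\begin{align*}
X\,(\bP,\bS)&=\big(K\Theta,\ -b\Theta+(\Delta-K)cV'\big),\\
\Delta\,(\bP,\bS)&=(\bP_0,0)+\big(K\bP,\ -b\bP+(\Delta-K)V'\big).
\end{align*}
Both large brackets have the form (\ref{gauge}). Since $1-\Delta(x)$ is divisible by $x$, every solution is gauge equivalent to $(\bP_0,0)$. The superfield $\bP_0$ is invariant under (\ref{gauge}) and obeys
\begin{equation}\label{final}
X\bP_0=0,\qquad K\bP_0=0 .
\end{equation}
Conversely, any solution of (\ref{final}) gives a solution $(\bP_0,0)$, whose invariant is $\bP_0$ itself.

On the kernel of $X$ all regular coefficients can be evaluated at $x=0$. There (\ref{final}) means that $\bP_0=J\varphi$ for a unique $\varphi$ with $X\varphi=0$. By subsection 2.2 these fields form the supermultiplet $\cU$. Thus (\ref{S2}) describes $\cU$ and no other modes, which proves the third result.

\section{Summary}

We have separated the supertransformations of 3D massive higher spin fields into two factors, eq.~(\ref{Q}). One is universal and obeys the oscillator algebra (\ref{osc}). The other is a set of finite matrices read off from the representation.

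With the frame-like fields this gives a ghost free first order Lagrangian for every massive unitary supermultiplet with helicities $s\ge3/2$. It applies to any $(p,q)$ in $AdS$, and to any ${\cal N}$ and central charges in Minkowski space. With the conformal potentials it gives off-shell formulations for helicities $s\ge1$. These cover all flat supermultiplets and all long $AdS$ supermultiplets, and auxiliary fields are needed only in $AdS$ when the lowest states carry $R$-charges.

All the models are free, and the off-shell ones contain higher derivatives. We do not claim that the auxiliary fields of (\ref{S2}) are minimal. We have not treated supermultiplets which contain scalars or spin $1/2$ particles, nor the off-shell formulation of short $AdS$ supermultiplets.

\end{document}
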